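\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\0}{{\bf o}}
\newcommand{\1}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Po}{{\cal P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\inn}{\ {\rm in}\ }
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of slab percolation\\ for the random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

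\begin{abstract}
Consider the random connection model on a Poisson process in $\R^d$,
$d \geq 3$, with a nonincreasing connection function of finite range.
Faggionato and Hartarsky, and independently Penrose, showed that at every
supercritical intensity this graph percolates in a thick enough
two-dimensional slab. Both proofs use dynamic renormalization. We give a short
proof that applies a Peierls argument directly to the cluster at the origin.
Each contour is controlled by a single inequality, obtained from a change of
Poisson intensity and H\"older's inequality. The proof needs no exploration
algorithm, no seeds, and no uniqueness theorem for the infinite cluster.
\end{abstract}

\section{Introduction and statement of results}

Grimmett and Marstrand \cite{GM90} proved that the critical probability for
Bernoulli percolation on $\Z^d$, $d \geq 3$, is the limit of the critical
probabilities of two-dimensional slabs of growing thickness. Much of what is
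known about the supercritical phase rests on this theorem. Its counterpart for
the random connection model was established in \cite{FH25} and \cite{P25}, in
each case by growing an infinite cluster through a sequence of boxes while
keeping track of what has been revealed. The purpose of this paper is to prove
the same result without such a construction.

The model is as follows. Let $\|\cdot\|$ be the $\ell^p$ norm on $\R^d$ for
some $p \in [1,\infty]$, and let $\phi:[0,\infty) \to [0,1]$ be nonincreasing.
For locally finite $X \subset \R^d$, the random graph $G(X)$ has vertex set
$X$, and distinct vertices $x,y$ are joined with probability $\phi(\|x-y\|)$,
independently for different pairs. We call the vertex sets of its components
{\em clusters}. Let $\cH_\la$ be a Poisson process on $\R^d$ of constant
intensity $\la>0$, and put $\cH_\la^\0 := \cH_\la \cup \{\0\}$, with $\0$ the
origin. The graph $G(\cH_\la)$ is the {\em random connection model}
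\cite{P91,MR}.

For a Borel set $A$ containing $\0$, write $\theta(\phi,\la,A)$ for the
probability that the cluster of $\0$ in $G(\cH_\la^\0 \cap A)$ is infinite.
This is nondecreasing in $\la$ and in $A$. Set
$$
\la_c(\phi,A) := \inf\{\la>0: \theta(\phi,\la,A)>0\},
\qquad
S_M := \R^2 \times [-M/2,M/2]^{d-2}.
$$

\begin{Theorem}
\label{t:main}
Let $d \geq 3$, and assume $0 < \sup\{r>0:\phi(r)>0\} < \infty$. Then
\begin{equation}
\label{e:main}
\lim_{M \to \infty} \la_c(\phi,S_M) = \la_c(\phi,\R^d).
\end{equation}
Moreover, $\theta(\phi,\mu,S_M) \to \theta(\phi,\mu,\R^d)$ as $M \to \infty$,
for every $\mu > \la_c(\phi,\R^d)$.
\end{Theorem}

Statement \eqref{e:main} is Theorem 1.1 of Penrose \cite{P25}, whose proof
follows the original scheme of \cite{GM90}. Faggionato and Hartarsky
\cite{FH25} had obtained it shortly before, in a version that also allows marks
on the points. They use uniqueness of the infinite cluster and the
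renormalization of Duminil-Copin, Kozma and Tassion \cite{DCKT}. For Boolean
models the result goes back to Tanemura \cite{Tan} and to Last, Penrose and
Zuyev \cite{LPZ}.

Two further routes are now available on the lattice. Diskin, Easo, Ramanan
Radhakrishnan, Sudakov and Tassion \cite{DERST} prove supercritical sharpness
by an iterated exploration, and recover the slab theorem from it by an
additional argument. Kozma and Nitzan \cite{KN} derive slab percolation, by a
dynamic renormalization, from a connection inequality that has since been
proved (see \cite{BR}).

Our argument runs as follows. Fix $\mu > \la > \la_c(\phi,\R^d)$, and place
large overlapping balls at the sites of a square lattice in the slab. If the
cluster of the origin at intensity $\mu$ is finite, then all along some contour
there are balls which it comes close to but misses. A fresh configuration of
intensity $\la$ would join any given large cluster to each of these balls with
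high probability (Lemma \ref{l:local}), and would do so independently for
distant balls. Lemma \ref{l:repel} says that a cluster is unlikely to miss a
target to which a fresh configuration would very probably join it. So each
contour has probability exponentially small in its length, and we can sum over
contours.

Several of the ideas are borrowed. Lemma \ref{l:repel} is modelled on
Hutchcroft's cluster repulsion inequality \cite[Proposition 2.1]{Hut}, which
follows work of Pete \cite{Pete}, and on the way it is used in
\cite[Section 2]{DERST}. Those arguments count contacts between a finite
cluster and the infinite clusters at a lower parameter. We allow an arbitrary
target and replace the count by a connection probability, which is what lets us
treat a whole contour at once. Sprinkling and the square root trick are used as
in \cite{GM90}. The idea of continuing from an arbitrary large connected set
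rather than from a seed comes from Martineau and Tassion \cite{MT} and from
\cite{DCKT}. The work done by steering in \cite{GM90} is done here by the
elementary inequality \eqref{e:geom}.

The proof uses $\phi$ only through \eqref{e:psi} below and the symmetries of
the norm. In particular, monotonicity can be weakened to a positive lower bound
near zero, as anticipated in \cite{P25}. We do not treat marks or infinite
range.

\section{Preliminaries and lemmata}
\label{s:prelim}

From now on $d$ and $\phi$ are as in Theorem \ref{t:main}, and
$\la_c := \la_c(\phi,\R^d)$. We write $|\cdot|$ for the Euclidean norm,
$B_r(x)$ for the closed Euclidean ball of radius $r$ about $x$, and $B_r$ for
$B_r(\0)$. Distances and diameters are Euclidean, and $\#$ denotes cardinality.

Put $\psi(z) := \phi(\|z\|)$, and fix $\delta \in (0,1]$ and
$\rho \in [\delta,\infty)$ such that
\begin{equation}
\label{e:psi}
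\psi(z) \geq \delta \ \text{ if } |z| \leq \delta,
\qquad
\psi(z) = 0 \ \text{ if } |z| > \rho.
\end{equation}
The function $\psi$ is invariant under the finite group $\Gamma$ generated by
permutations and sign changes of the coordinates. Call a set {\em linked} if
one can pass between any two of its points, within the set, by finitely many
steps of length at most $\rho$. Every cluster is linked.

The notation $A \lr A'$ in $G(X)$ means that some cluster of $G(X)$ meets both
$A$ and $A'$, and $A \lr \infty$ means that some infinite cluster meets $A$.

Besides the superposition property of Poisson processes and a standard fact
about planar contours, recalled in Section \ref{s:contour}, we use the
following three results.

\begin{enumerate}
\item[(a)] {\em The Mecke formula and the generating functional}
\cite[Chapters 3 and 4]{LP}. Let $\Po$ be a Poisson process with finite
non-atomic intensity measure $\nu$. For measurable $F \geq 0$,
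$$
\E \sum_{X \subseteq \Po} F(X,\Po \setminus X)
= \sum_{n \geq 0} \frac{1}{n!} \int \E F(\{x_1,\ldots,x_n\},\Po)\,
\nu(dx_1) \cdots \nu(dx_n).
$$
Also $\E \prod_{y \in \Po} (1-h(y)) = \exp(-\int h \, d\nu)$ for measurable $h$
with values in $[0,1]$.

\item[(b)] {\em The Harris--FKG inequality} \cite{HHLM}. If the events
$E_1,\ldots,E_k$ for $G(\cH_\la)$ are preserved by adding vertices and edges,
then $\Pr[\cap_i E_i^c] \geq \prod_i \Pr[E_i^c]$.

\item[(c)] {\em The zero-one law} \cite[Chapter 2]{MR}. If $\la > \la_c$, then
$G(\cH_\la)$ almost surely has an infinite cluster. Hence
$\Pr[B_m \lr \infty \inn G(\cH_\la)] \to 1$ as $m \to \infty$.
\end{enumerate}

For finite $X \subset \R^d$ and $y \in \R^d$, let
$$
h_X(y) := 1 - \prod_{x \in X} (1-\psi(x-y)),
$$
the probability that a vertex placed at $y$ has a neighbour in $X$. Our first
lemma says that the likelihood ratio for a change of intensity has mean one. It
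comes from the usual formula for the law of a cluster, as in \cite{P91}.

\begin{Lemma}
\label{l:tilt}
Let $\la>0$, let $D \subset \R^d$ be a bounded Borel set, and let
$r,u: D \to [0,1]$ be Borel functions. Declare each vertex $x$ of
$G(\cH_\la \cap D)$ to be a root with probability $r(x)$, independently of
everything else, and let $\cK$ be the union of the clusters that contain a
root. Put $g_X := 1-(1-r)(1-h_X)$. Then
\begin{equation}
\label{e:tilt}
\E \Big[ \exp \Big( \la \int_D (1-u)\, g_\cK \Big)
\prod_{x \in \cK} u(x) \Big] = 1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\kappa(X)$ be the probability that every cluster of $G(X)$ contains a
root. Define $\cK$ in the same way for a Poisson process $\Po$ on $D$ with
intensity function $\la v$, where $v : D \to [0,1]$. A set $X \subseteq \Po$
equals $\cK$ exactly when every cluster of $G(X)$ contains a root, and no point
of $\Po \setminus X$ is a root or has a neighbour in $X$. Given $\Po$, this has
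probability $\kappa(X) \prod_{y \in \Po \setminus X}(1-g_X(y))$. So by (a), for
measurable $F \geq 0$,
$$
\E F(\cK) = \sum_{n \geq 0} \frac{\la^n}{n!} \int_{D^n}
F(X)\, \kappa(X) \exp \Big( -\la \int_D v\, g_X \Big)
\prod_{i=1}^n v(x_i) \, dx_1 \cdots dx_n ,
$$
where $X = \{x_1,\ldots,x_n\}$. Take $v \equiv 1$, and let $F(\cK)$ be the
random variable in \eqref{e:tilt}. The right side is then the same as for $v=u$
and $F \equiv 1$, so it equals $1$.
\end{proof}

The next lemma takes the place of dynamic renormalization.

\begin{Lemma}
\label{l:repel}
Let $0<\la<\mu$ and $\alpha := (\mu-\la)/\la$. Let $T \subseteq D$ be bounded
Borel sets with $\0 \in D$, and let $\cC$ be the cluster of $\0$ in
$G(\cH_\mu^\0 \cap D)$. For finite $X \subset D \setminus T$, set
$$
f(X) := 1 - \Pr[X \lr T \inn G(X \cup (\cH_\la \cap D))].
$$
Then
\begin{equation}
\label{e:repel}
\E \big[ f(\cC)^{-\alpha} ;\ \cC \cap T = \emptyset \big] \leq 1.
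\end{equation}
\end{Lemma}

\begin{proof}
Take a copy of $G(\cH_\la \cap D)$ independent of $\cC$, and let $\cK$ be the
union of its clusters that meet $T$. Put $g := 1-(1-\1_T)(1-h_\cK)$, and for
finite $X \subset D$ define
$$
Q(X) := \prod_{x \in X} (1-g(x)), \qquad W(X) := \int_D g\, h_X .
$$
We apply Lemma \ref{l:tilt} twice, first to $\cK$ and then to $\cC$.

Fix a finite set $X \subset D \setminus T$. Then
$$
Q(X) = \prod_{x \in X} \prod_{y \in \cK} (1-\psi(x-y))
= \prod_{y \in \cK} (1-h_X(y))
$$
is the conditional probability, given $\cK$, that no edge joins $X$ to $\cK$.
There is such an edge if and only if there is a path from $X$ to $T$ (consider
the part of the path after its last visit to $X$). Thus $\E Q(X) = f(X)$.
Lemma \ref{l:tilt} with $r = \1_T$ and $u = 1-h_X$, followed by H\"older's
inequality, gives
$$
1 = \E \big[ Q(X) e^{\la W(X)} \big]
\leq \big( \E \big[ Q(X) e^{\mu W(X)} \big] \big)^{\la/\mu} f(X)^{1-\la/\mu}.
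$$
Therefore $f(X)>0$ and
\begin{equation}
\label{e:holder}
f(X)^{-\alpha} \leq \E \big[ Q(X) e^{\mu W(X)} \big].
\end{equation}

Now condition on $\cK$, and use Lemma \ref{l:tilt} at intensity $\mu$ with
$r = \psi$ and $u = 1-g$, the roots being the neighbours of $\0$. The union of
the clusters containing a root is $\cC \setminus \{\0\}$, and
$1-(1-\psi)(1-h_{\cC \setminus \{\0\}}) = h_\cC$. Multiplying \eqref{e:tilt} by
$1-g(\0)$, we obtain
$$
\E \big[ Q(\cC) e^{\mu W(\cC)} \,\big|\, \cK \big] = 1-g(\0) \leq 1.
$$
Hence $\E[Q(\cC) e^{\mu W(\cC)}] \leq 1$. Since $\cC$ and $\cK$ are
independent, conditioning on $\cC$ instead and using \eqref{e:holder} yields
\eqref{e:repel}.
\end{proof}

\section{Reaching a nearby ball}
\label{s:local}

Set $a := 8d^2$. We show that a ball of radius $aL$ is likely to be reached
from within a distance of order $L$. We start from a small ball, and then from
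a large linked set.

\begin{Lemma}
\label{l:ball}
Given $\la > \la_c$ and $\eps>0$, there exists $m \geq \rho$ such that for all
$L \geq m$ and all $x \in B_{(a+2)L}$,
$$
\Pr[B_m(x) \lr B_{aL} \inn G(\cH_\la \cap B_{2aL})] \geq 1-\eps.
$$
\end{Lemma}

\begin{proof}
By (c), choose $m \geq \rho$ with
$\Pr[B_m \lr \infty \inn G(\cH_\la)] \geq 1-\eps^{\#\Gamma}$. For
$\sigma \in \Gamma$, let $E_\sigma$ be the event that
$$
B_m(x) \lr \{x+z: |x+\sigma z| \leq aL\}
\ \inn G(\cH_\la \cap B_{4dL}(x)).
$$
The map $x+z \mapsto x+\sigma z$ preserves the law of the graph and every ball
centred at $x$, so all the events $E_\sigma$ have the same probability. Since
$B_{4dL}(x) \subseteq B_{2aL}$, the event $E_{\rm id}$ implies the event in the
statement.

Suppose $B_m(x) \lr \infty$ in $G(\cH_\la)$. Follow an infinite self-avoiding
path from $B_m(x)$ up to its first vertex $x+z$ with $|z| \geq 3dL$. Then
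$|z| \leq 3dL+\rho \leq 4dL$. Choose $\sigma$ to move a largest coordinate of
$z$ to the position of a largest coordinate of $x$ (in absolute value), with
signs making every term of the inner product $x \cdot \sigma z$ nonpositive.
Then
$$
x \cdot \sigma z \leq -\|x\|_\infty \|z\|_\infty \leq -|x|\,|z|/d \leq -3L|x|.
$$
Also $|z|^2 \leq 2aL^2$ and $\big| |x|-3L \big| \leq (a-1)L$, so
\begin{equation}
\label{e:geom}
|x+\sigma z|^2 \leq (|x|-3L)^2 + (2a-9)L^2 \leq (a^2-8)L^2 .
\end{equation}
Thus $E_\sigma$ occurs. It follows from (b) that
$$
\Pr[E_{\rm id}^c]^{\#\Gamma} \leq \Pr[\cap_{\sigma \in \Gamma} E_\sigma^c]
\leq \eps^{\#\Gamma},
$$
which proves the lemma.
\end{proof}

\begin{Lemma}
\label{l:local}
Given $\la > \la_c$ and $\eps>0$, there exists $L \geq \rho$ such that for
every finite linked set $X$ that meets $B_{(a+1)L}$ and has $\diam X \geq 2L$,
$$
\Pr[X \lr B_{aL} \inn G(X \cup (\cH_\la \cap B_{2aL}))] \geq 1-\eps.
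$$
\end{Lemma}

\begin{proof}
Pick $\la' \in (\la_c,\la)$ and write $\cH_\la = \cH_{\la'} \cup \cH'$, where
$\cH'$ is an independent Poisson process of intensity $\la-\la'$. Let $m$ be
given by Lemma \ref{l:ball} for $\la'$ and $\eps/2$.

There is a constant $c>0$ such that, whenever $|x-y| \leq m$,
\begin{equation}
\label{e:bridge}
\Pr[\{x\} \lr \{y\} \inn G(\{x,y\} \cup (\cH' \cap B_{2m}(x)))] \geq c.
\end{equation}
To see this, tile $\R^d$ by congruent half-open cubes of diameter $\delta/2$,
and let $q>0$ be the probability that a given cube meets $\cH'$. The segment
from $x$ to $y$ passes through at most $n = n(m,\delta,d)$ cubes, all contained
in $B_{2m}(x)$. With probability at least $q^n$, each of them contains a point
of $\cH'$. Choosing one point in each gives a sequence from $x$ to $y$ with at
most $n+1$ steps, each of length at most $\delta$. By \eqref{e:psi} we may take
$c = q^n \delta^{n+1}$.

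Choose $k \in \N$ with $(1-c)^k \leq \eps/2$, and set $L := 6km$. Let $X$ be as
in the statement, and take $x_0 \in X \cap B_{(a+1)L}$. Some point of $X$ is at
distance at least $L$ from $x_0$. Since $X$ is linked and $\rho \leq m$, there
are $x_1,\ldots,x_k \in X$ with
$$
(6i-1)m \leq |x_i-x_0| \leq 6im, \qquad 1 \leq i \leq k.
$$
These points lie in $B_{(a+2)L}$, and the balls $B_{2m}(x_i)$ are disjoint
subsets of $B_{2aL}$.

Call $i$ {\em good} if $B_m(x_i) \lr B_{aL}$ in $G(\cH_{\la'} \cap B_{2aL})$,
and let $Z$ be the number of good indices. By Lemma \ref{l:ball},
$\E[Z/k] \geq 1-\eps/2$. Condition on $G(\cH_{\la'})$, and for each good $i$
select a vertex $y_i \in B_m(x_i)$ that is connected to $B_{aL}$ in
$G(\cH_{\la'} \cap B_{2aL})$. The events in \eqref{e:bridge} for the pairs
$(x_i,y_i)$ are conditionally independent, because the balls $B_{2m}(x_i)$ are
disjoint, and each has conditional probability at least $c$. Any one of them
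connects $X$ to $B_{aL}$. So, by convexity of $t \mapsto (1-c)^t$ on $[0,k]$,
the probability of no connection is at most
\[
\E[(1-c)^Z] \leq \E[1-Z/k] + (1-c)^k \leq \eps. \qedhere
\]
\end{proof}

\section{The contour argument}
\label{s:contour}

We regard $\Z^2$ as the subset $\Z^2 \times \{0\}^{d-2}$ of $\R^d$. By a
{\em contour} we mean a circuit of the planar dual lattice that surrounds the
origin. There are at most $n4^n \leq 8^n$ contours of length $n$. If
$A \subset \Z^2$ is finite and contains the origin, then there is a contour
such that every edge of $\Z^2$ crossing it has its inner endpoint in $A$ and
its outer endpoint outside $A$. (Take the outer boundary of the component of
the origin in $A$; see \cite[Sections 1.4 and 11.2]{Grimmett}.)

The edges crossing a contour $\gamma$ of length $n$ have at least $n/4$
distinct outer endpoints. Selecting greedily among these, fix a set $V_\gamma$
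of outer endpoints at mutual distances greater than $4a$, with
$$
\# V_\gamma \geq n/b, \qquad \text{where } b := 4(8a+1)^2 .
$$

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\mu > \la > \la_c$ and put $\alpha := (\mu-\la)/\la$. Given
$\eps \in (0,1)$, take $L$ from Lemma \ref{l:local} and set $M := 4aL$, so that
$B_{2aL}(Lv) \subset S_M$ for all $v \in \Z^2$. Let $\cC$ be the cluster of
$\0$ in $G(\cH_\mu^\0 \cap S_M)$. For a contour $\gamma$, let $\cF_\gamma$ be
the family of finite linked sets $X$ with $\diam X \geq 2L$ and
$$
aL < \dist(Lv,X) \leq (a+1)L \quad \text{for all } v \in V_\gamma .
$$

Suppose $\cC$ is finite and $\diam \cC \geq 2L$. The set
$A := \{v \in \Z^2: \dist(Lv,\cC) \leq aL\}$ is finite and contains the origin.
So there is a contour $\gamma$ such that each $v \in V_\gamma$ lies outside $A$
and has a neighbour in $A$. For this contour, $\cC \in \cF_\gamma$.

We claim that for every contour $\gamma$,
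\begin{equation}
\label{e:contour}
\Pr[\cC \in \cF_\gamma] \leq \eps^{\alpha \# V_\gamma}.
\end{equation}
Apply Lemma \ref{l:repel} with $T := \cup_{v \in V_\gamma} B_{aL}(Lv)$ and
$D := S_M \cap B_j$, where $j$ is so large that $D$ contains the balls
$B_{2aL}(Lv)$, $v \in V_\gamma$. If $X \in \cF_\gamma$ and $X \subset D$, then
$X \cap T = \emptyset$. By Lemma \ref{l:local} and translation invariance, each
of the events
$$
\{X \lr B_{aL}(Lv) \inn G(X \cup (\cH_\la \cap B_{2aL}(Lv)))\},
\qquad v \in V_\gamma,
$$
has probability at least $1-\eps$. These events are independent, since the
balls $B_{2aL}(Lv)$ are disjoint and the events do not depend on the edges
within $X$ (again, consider the last visit of a path to $X$). Therefore
$f(X) \leq \eps^{\# V_\gamma}$. Writing $\cC_j$ for the cluster of $\0$ in
$G(\cH_\mu^\0 \cap S_M \cap B_j)$, we deduce from \eqref{e:repel} that
$\Pr[\cC_j \in \cF_\gamma] \leq \eps^{\alpha \# V_\gamma}$. When $\cC$ is
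finite it equals $\cC_j$ for all large $j$, so Fatou's lemma gives
\eqref{e:contour}.

If the cluster of $\0$ in $G(\cH_\mu^\0)$ is infinite, it contains a path from
$\0$ that leaves $B_{2L}$ while staying in $B_{3L} \subset S_M$. Hence
$\Pr[\diam \cC \geq 2L] \geq \theta(\phi,\mu,\R^d)$. Summing \eqref{e:contour}
over contours, we obtain
$$
\theta(\phi,\mu,\R^d) - \theta(\phi,\mu,S_M)
\leq \Pr[\#\cC < \infty,\ \diam \cC \geq 2L]
\leq \sum_{n \geq 4} \big( 8 \eps^{\alpha/b} \big)^n .
$$
Neither $\alpha$ nor $b$ depends on $\eps$, so the right side tends to zero as
$\eps \downarrow 0$. Since $\theta(\phi,\mu,S_M)$ is nondecreasing in $M$ and
at most $\theta(\phi,\mu,\R^d)$, it follows that
$$
\lim_{M \to \infty} \theta(\phi,\mu,S_M) = \theta(\phi,\mu,\R^d) > 0.
$$
In particular, $\la_c \leq \la_c(\phi,S_M) \leq \mu$ for all large $M$. As
$\mu > \la_c$ was arbitrary, \eqref{e:main} follows.
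\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
Blanc-Renaudie, A. (2026).
Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$.
arXiv:2610.10502.

\bibitem{DERST}
Diskin, S., Easo, P., Ramanan Radhakrishnan, R., Sudakov, B. and Tassion, V.
(2026).
Supercritical sharpness of percolation.
arXiv:2603.03257.

\bibitem{DCKT}
Duminil-Copin, H., Kozma, G. and Tassion, V. (2019).
Upper bounds on the percolation correlation length.
arXiv:1902.03207.

\bibitem{FH25}
Faggionato, A. and Hartarsky, I. (2025).
Crossings and diffusion in Poisson driven marked random connection models.
arXiv:2507.03965.

\bibitem{Grimmett}
Grimmett, G. (1999).
{\em Percolation}, 2nd edition. Springer, Berlin.

\bibitem{GM90}
Grimmett, G. R. and Marstrand, J. M. (1990).
The supercritical phase of percolation is well behaved.
{\em Proc. Roy. Soc. London Ser. A} {\bf 430}, 439--457.

\bibitem{HHLM}
Heydenreich, M., van der Hofstad, R., Last, G. and Matzke, K. (2019).
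Lace expansion and mean-field behavior for the random connection model.
arXiv:1908.11356.

\bibitem{Hut}
Hutchcroft, T. (2022).
Transience and anchored isoperimetric dimension of supercritical percolation
clusters.
arXiv:2207.05226.

\bibitem{KN}
Kozma, G. and Nitzan, S. (2024).
A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality.
arXiv:2401.12397.

\bibitem{LP}
Last, G. and Penrose, M. (2018).
{\em Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{LPZ}
Last, G., Penrose, M. D. and Zuyev, S. (2017).
On the capacity functional of the infinite cluster of a Boolean model.
{\em Ann. Appl. Probab.} {\bf 27}, 1678--1701.

\bibitem{MT}
Martineau, S. and Tassion, V. (2017).
Locality of percolation for abelian Cayley graphs.
{\em Ann. Probab.} {\bf 45}, 1247--1277.

\bibitem{MR}
Meester, R. and Roy, R. (1996).
{\em Continuum Percolation}. Cambridge University Press.

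\bibitem{P91}
Penrose, M. D. (1991).
On a continuum percolation model.
{\em Adv. Appl. Probab.} {\bf 23}, 536--556.

\bibitem{P25}
Penrose, M. D. (2025).
Supercritical phase of the random connection model.
arXiv:2508.11562.

\bibitem{Pete}
Pete, G. (2008).
A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster
repulsion.
{\em Electron. Commun. Probab.} {\bf 13}, 377--392.

\bibitem{Tan}
Tanemura, H. (1993).
Behavior of the supercritical phase of a continuum percolation model on $\R^d$.
{\em J. Appl. Probab.} {\bf 30}, 382--396.

\end{thebibliography}

\end{document}
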